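\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}
\title[Fractional Schr\"odinger equation]{The optimal Sobolev exponent for the fractional Schr\"odinger equation with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-local dispersive equations, Lipschitz coefficients, bilinear estimates}
\subjclass{Primary: 35Q55. Secondary: 35R11}

\begin{abstract}
Let $L$ be an elliptic operator in divergence form on $\R^n$, $n\ge2$. Kenig, Pilod, Ponce and Vega proved that the semi-linear Schr\"odinger equation driven by $L^\alpha$ is locally well-posed in $H^s$ for $s>n/2$, with analytic dependence on the data. For every $\alpha\in(0,1]$ and every odd degree of the non-linearity, we find the exact exponent $s_*<n/2$ down to which this conclusion persists. No condition at infinity is needed, and in dimensions two and three the coefficients are merely Lipschitz. For the cubic equation in the plane with $\alpha\ge2/5$, $\alpha\neq1/2$, the exponent is $19/30$.
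\end{abstract}
\maketitle

\section{Introduction}

We consider the initial value problem (IVP)
\begin{equation}\label{ivp}
\begin{cases}
i\partial_tu+L^\alpha u+P(u,\bar u)=0,\qquad t\in\R,\ x\in\R^n,\ n\ge2,\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
Here $0<\alpha\le1$, $L=-\dv(a(x)\nabla)+c(x)$, and $P$ is a polynomial whose monomials have degrees between $2$ and $N$, with $N\ge3$ odd. We assume that $a$ is real, symmetric and uniformly elliptic, that $c\ge0$, and that
\begin{equation}\label{H}
a\in W^{J,\infty}(\R^n),\qquad c\in W^{J-1,\infty}(\R^n),\qquad\text{for an integer }J\ge[n/2].
\end{equation}
Thus for $n=2,3$ it is enough that $a$ be bounded and Lipschitz and that $c$ be bounded.

Kenig, Pilod, Ponce and Vega \cite[Theorem 1.1]{KPPV} proved, for $\alpha<1$, that \eqref{ivp} is locally well-posed in $H^s$ for $n/2<s\le2\kappa$, with analytic dependence on $u_0$. They require $J\ge2\kappa-1$ with $\kappa\in\mathbb N$, $a\in C^J$, and $a(x)\to I$ as $|x|\to\infty$. Our aim is to determine how far $s$ can be lowered. Put $\sigma=2\alpha$, $\beta=\min(\sigma,1)$, and
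\begin{equation}\label{sstar}
s_*=s_*(N)=\max\Big\{\frac n2-\frac{\beta}{N-1},\ \frac{n-1}3+\ell_\alpha\Big\},
\end{equation}
where $\ell_{1/2}=\frac12$ and $\ell_\alpha=\max\{\frac{1-\alpha}2,\frac3{10}\}$ for $\alpha\ne\frac12$.

\begin{theorem}\label{A}
Assume \eqref{H} and let $s_*<s\le J+1$. Given $u_0\in H^s(\R^n)$, there is $T=T(\|u_0\|_{s,2})\in(0,1]$ such that \eqref{ivp} has a unique solution in a Banach space $X^s_T\subset C([-T,T]:H^s(\R^n))$. The solution depends analytically on $u_0$. If $s>n/2$, then $X^s_T=C([-T,T]:H^s(\R^n))$.
\end{theorem}

The exponent $s_*$ cannot be lowered, even under all the hypotheses of \cite{KPPV}.

\begin{theorem}\label{B}
Fix $n,\alpha,N$, and let $P=\pm|u|^{N-1}u$ and $c=0$. There is $a\in C^\infty(\R^n)$, satisfying \eqref{H} with $J=[n/2]$ and tending to $I$ at infinity, with the following property. If $0\le s<s_*$, $0<T\le 1$ and $\gamma>0$, there is no constant $C$ such that
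\begin{equation}\label{C2}
\sup_{[0,T]}\|u(t)-e^{itL^\alpha}u_0\|_{s,2}\le C\|u_0\|_{s,2}^{1+\gamma}
\end{equation}
for all solutions on $[0,T]$ given by Theorem \ref{A} with $\|u_0\|_{s,2}\le1/C$. In particular, the map data $\to$ solution has no $C^2$ extension to a neighborhood of $0$ in $H^s$. If $s_*=\frac n2-\frac\beta{N-1}$, one can take $a-I\in C_0^\infty(\R^n)$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The second term in \eqref{sstar} exceeds the first only if $(n,N)=(2,3)$ and $\alpha>1/3$, or if $\alpha=1/2$ and $(n,N)=(2,5)$ or $(3,3)$. In all other cases $s_*$ is optimal for every $J$, and for $\alpha\le1/2$ it is the scaling exponent. For $(n,N)=(2,3)$ and $\alpha\ne1/2$, $s_*$ equals $1-\alpha$ on $(0,\frac13]$, $\frac56-\frac\alpha2$ on $[\frac13,\frac25]$, and $\frac{19}{30}$ on $[\frac25,1]$.

\item For $L=-\Delta$, well-posedness below $n/2$ was proved in \cite{HS}, \cite{Di1}. For $C^\infty$ metrics, the range $s>\frac n2-\frac\beta{N-1}$ is due to Burq, G\'erard and Tzvetkov \cite{BGT1} when $\alpha=1$, and to Dinh \cite{Di2} when $\alpha\ne1/2$.

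\item For Lipschitz metrics, the Strichartz estimates of Blair, Smith and Sogge \cite{BSS} (see also \cite{An}) treat the cubic equation with $\alpha=1$ for $s>2/3$ if $n=2$ and $s>7/6$ if $n=3$. Theorem \ref{A} gives $19/30$ and $1$. The instability for $s<2/3$ found in \cite{Wa} occurs at times growing with the frequency, so there is no conflict. For $\alpha=1/2$, the values $5/6$ and $7/6$ correspond to Tataru's estimates for the wave equation \cite{Ta}.

\item We do not decide the endpoint $s=s_*$, the best exponent for even $N$, or whether a merely continuous flow exists below $s_*$. In the exceptional cases listed in (1), optimality is claimed only for $J=1$.
\end{enumerate}
\end{remark}

Theorem \ref{A} rests on estimates for the linear flow. For dyadic $\lambda\ge1$, let $P_\lambda$ be the usual inhomogeneous Littlewood--Paley projections, and let $\Pi_\lambda=1_{[\lambda,2\lambda)}(\sqrt{1+L})$. Put $d=n$ if $\sigma\ne1$ and $d=n-1$ if $\sigma=1$.

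\begin{theorem}\label{C}
Assume \eqref{H}. Let $u_\lambda=e^{itL^\alpha}\Pi_\lambda f$ and $u'_\mu=e^{itL^\alpha}\Pi_\mu f'$, with $\|f\|_2,\|f'\|_2\le1$. If $\mu\le\lambda$, $\nu\sim\lambda$, $\nu'\sim\mu$, $4\le p<\infty$ and $\epsilon>0$, then
\begin{align}
\|P_\nu u_\lambda\,P_{\nu'}u'_\mu\|_{L^2([-1,1]\times\R^n)}&\lesssim\mu^{s_*(3)+\epsilon},\label{bil}\\
\|u_\lambda\|_{L^p([-1,1]:L^\infty)}&\lesssim\lambda^{\frac n2-\min(\frac\beta p,\frac d6)+\epsilon}.\label{str}
\end{align}
\end{theorem}

The proof uses no parametrix. It bounds the time that two densities with different velocities can spend together, in the spirit of the bilinear virial identities of Planchon and Vega \cite{PV} and the density-flux identities of Ifrim and Tataru \cite{IT}. That a Lipschitz metric preserves an angular localization of size $\theta$ over a distance $\theta$ is also the starting point of \cite{KST}. The exponent $19/30$ comes from a further observation: a difference $\mu$ in \emph{speed} separates two waves over the longer distance $\mu^{1/2}$.

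Theorem \ref{B} uses three constructions. The first is the waveguide of Smith--Sogge \cite{SS} and Smith--Tataru \cite{ST}. The other two cancel the dispersion in the direction of propagation. They are suggested by the coupled waveguides and spectral filters of optics, and the last one imitates Kitaev's phase estimation \cite{Ki}.

Section 2 collects the facts we need about $L$. Theorems \ref{C}, \ref{A} and \ref{B} are proved in Sections 3, 4 and 5.

\subsection{Notation}
We write $\|\cdot\|_p$ and $\|\cdot\|_{s,2}$ for the norms of $L^p$ and $H^s$, and $\|\cdot\|$ for the operator norm. The symbols $\lesssim$ and $\sim$ have their usual meaning, $D=-i\nabla$, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

\section{Spectral theory for $L$}

\begin{lemma}\label{dom}
If $|s|\le J+1$, then $\|(1+L)^{s/2}f\|_2\sim\|f\|_{s,2}$.
\end{lemma}

\begin{proof}
The cases $s=0,1$ follow from the definition of $L$ by its quadratic form. Difference quotients, taken on all of $\R^n$, show that $1+L$ is an isomorphism from $H^{j+2}$ onto $H^j$ for $0\le j\le J-1$. Only ellipticity and \eqref{H} enter here. This gives the integers $0\le s\le J+1$, and the rest follows by interpolation and duality.
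\end{proof}

\begin{lemma}\label{off}
There is $C_0$ such that, if $\nu/\lambda\notin[C_0^{-1},C_0]$,
\[
\|P_\nu\Pi_\lambda\|\lesssim\min(\nu,\lambda)^J\max(\nu,\lambda)^{-J-1}.
\]
\end{lemma}

\begin{proof}
Let $X=P_\nu\Pi_\lambda$, so that $(1+L)X-X(1+L)=[L,P_\nu]\Pi_\lambda$. The two terms on the left have norms $\sim\nu^2\|X\|$ and $\sim\lambda^2\|X\|$. Hence $\|X\|\lesssim\max(\nu,\lambda)^{-2}\|[L,P_\nu]\Pi_\lambda\|$. By Lemma \ref{dom} and duality, it remains to see that
\[
\|[L,P_\nu]f\|_2\lesssim\nu^{1-J}\|f\|_{J,2},\qquad\|[L,P_\nu]f\|_{J-1,2}\lesssim\nu^J\|f\|_2 .
\]
For $J=1$ both follow from $|a(x)-a(y)|\lesssim|x-y|$ and the kernel bounds for $P_\nu$. For $J>1$, the case $J=1$ handles the input frequencies $\gtrsim\nu$ in the first inequality and the output frequencies $\lesssim\nu$ in the second. In what is left, only the frequencies $\gtrsim\nu$ of the coefficients contribute. These satisfy $\|\nabla^ja_{\gtrsim\nu}\|_\infty\lesssim\nu^{j-J}$ for $j\le J$ and $\|\nabla^jc_{\gtrsim\nu}\|_\infty\lesssim\nu^{j+1-J}$ for $j<J$, and the Leibniz rule concludes.
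\end{proof}

For $R\ge1$, let $S_R$ be the class of symbols $p(x,\xi)$ supported in $|\xi|\lesssim1$ with $|\partial_\xi^\gamma p|+R|\nabla_x\partial_\xi^\gamma p|\le C_\gamma$ for all $\gamma$. Suppose $|\partial^\gamma m|\lesssim\theta^{-|\gamma|}$ for all $\gamma$. The part of $m(D)$ between two cubes of side $1/\theta$ at distance $r$ has norm $O(\langle\theta r\rangle^{-\infty})$, so Schur's test gives $\|[m(D),b]\|\lesssim\theta^{-1}\|\nabla b\|_\infty$. Expanding $p,p'\in S_R$ in Fourier series in $\xi$, we deduce
\begin{equation}\label{comp}
\|p(x,D)p'(x,D)-(pp')(x,D)\|\lesssim R^{-1},
\end{equation}
and $\|[m(D),p(x,D)]\|\lesssim(\theta R)^{-1}$. Now let the functions $\chi_Q$ have supports of bounded overlap, with $|\partial^\gamma\chi_Q|\lesssim\theta^{-|\gamma|}$. Taking $m=\sum\pm\chi_Q$ and averaging over the signs, we get
\begin{equation}\label{comm}
\sum_Q\Big(\|\chi_Q(D)f\|_2^2+(\theta R)^2\|[\chi_Q(D),p(x,D)]f\|_2^2\Big)\lesssim\|f\|_2^2 .
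\end{equation}

\begin{lemma}\label{pdo}
Let $a_R=a(\cdot/R)$ and $L_R=-\dv(a_R\nabla)+R^{-2}c(\cdot/R)$. If $F\in C_0^\infty(\R)$ and $p=F(a_R\xi\cdot\xi)$, then $\|F(L_R)-p(x,D)\|\lesssim R^{-1}$.
\end{lemma}

\begin{proof}
For bounded $\zeta\notin\R$, put $r=(a_R\xi\cdot\xi-\zeta)^{-1}$. Then
\[
(L_R-\zeta)r(x,D)=1+R^{-1}(E_0+\dv E_1),
\]
where $E_0,E_1$ have symbols of order $-1$, bounded in $x$, with seminorms polynomial in $|\operatorname{Im}\zeta|^{-1}$. Their kernels are dominated by integrable functions of $x-y$. Also, $(L_R-\zeta)^{-1}$ maps $H^{-1}$ to $L^2$ with norm $\lesssim|\operatorname{Im}\zeta|^{-1}$. Thus $\|(L_R-\zeta)^{-1}-r(x,D)\|\lesssim R^{-1}|\operatorname{Im}\zeta|^{-C}$. Insert this in the Helffer--Sj\"ostrand formula.
\end{proof}

\section{Proof of Theorem \ref{C}}

\subsection{Densities and their crossings}
A \emph{box} is a set $Q=\xi_Q+A[-1,1]^n$ with $A$ invertible. Its eccentricity is $\|A\|\|A^{-1}\|$. We put
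\[
Q^*=\{x:|A^Tx|\le1\},\qquad\kappa_Q(x)=|Q|\langle A^Tx\rangle^{-10n},
\]
and we let $\|b\|_Q$ be the norm of $b(\xi_Q+A\,\cdot)$ in $C^{20n}([-2,2]^n)$. If $\hat w$ is supported in $Q$, the \emph{density} of $w$ is $\rho=\kappa_Q*|w|^2$. It satisfies $\kappa_Q*\rho\lesssim\rho$, and $\rho(x)\sim\rho(y)$ when $x-y\in Q^*$. Define
\[
\cB_b(w,w')(x)=(2\pi)^{-2n}\iint e^{ix\cdot(\xi-\xi')}b(x,\xi,\xi')\hat w(\xi)\overline{\hat w'(\xi')}\,d\xi\,d\xi'.
\]
Let $\hat w,\hat w'$ be supported in $Q,Q'$. After cutting off $b$ to the doubled boxes, its kernel is dominated by $\kappa_Q\otimes\kappa_{Q'}$. Therefore
\begin{equation}\label{pt}
|\cB_b(w,w')|\lesssim\sup_x\|b(x,\cdot,\cdot)\|_{Q\times Q'}\,(\rho\rho')^{1/2},
\end{equation}
and in particular $|w|^2\lesssim\rho$.

\begin{lemma}\label{dens}
Let $p(t,\cdot,\cdot)\in S_R$ be real, $v=-\nabla_\xi p$, and $\theta\lesssim1$. On an interval $I$ with $|I|\le\theta R$, suppose that
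\begin{equation}\label{model}
\partial_tw=ip(t,x,D)w+f,\qquad\|w\|_{L^\infty L^2}+\|f\|_{L^1L^2}\lesssim1 .
\end{equation}
Let the $\chi_Q$ satisfy \eqref{comm} and be supported in boxes $Q$ of bounded diameter and eccentricity $\lesssim1/\theta$. Then the densities $\rho_Q$ of $w_Q=\chi_Q(D)w$ satisfy
\[
\partial_t\rho_Q+\dv(\rho_QV_Q)=g_Q,\qquad\sum_QM_Q\lesssim1,
\]
where $M_Q=\|\rho_Q\|_{L^\infty L^1}+\|g_Q\|_{L^1L^1}$. Moreover, for each $e\in\R^n$,
\begin{equation}\label{vel}
|e\cdot(V_Q(t,x)-v(t,x,\xi_Q))|\lesssim\sup_{x'}\|e\cdot(v(t,x',\cdot)-v(t,x',\xi_Q))\|_Q .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{comm}, $w_Q$ solves the equation in \eqref{model} with a source $f_Q$ such that $\sum\|f_Q\|_{L^1L^2}^2\lesssim1$. Let $b=\int_0^1v(t,x,\xi'+r(\xi-\xi'))\,dr$ and $j=\cB_b(w_Q,w_Q)$. Since $p(\xi)-p(\xi')=-(\xi-\xi')\cdot b$,
\begin{equation}\label{flux}
\partial_t|w_Q|^2+\dv j=\cB_{\dv_xb}(w_Q,w_Q)+2\operatorname{Re}(f_Q\bar w_Q).
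\end{equation}
The first term on the right is $O(\rho_Q/R)$. Integrating in $x$ and using Gronwall's inequality, we get $\sum\|w_Q\|_{L^\infty L^2}^2\lesssim1$.

Let $v_Q=v(t,x,\xi_Q)$ and $V_Q=v_Q+\rho_Q^{-1}\kappa_Q*(j-v_Q|w_Q|^2)$. Then \eqref{vel} follows from \eqref{pt}. Convolving \eqref{flux} with $\kappa_Q$ gives the equation for $\rho_Q$, with the additional source $\dv(v_Q\rho_Q-\kappa_Q*(v_Q|w_Q|^2))$. Its $L^1$ norm is at most
\[
CR^{-1}\|w_Q\|_2^2\int\big(\kappa_Q(h)+|h||\nabla\kappa_Q(h)|\big)dh\lesssim(\theta R)^{-1}\|w_Q\|_2^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{cross}
Let $\rho_i\ge0$ satisfy $\partial_t\rho_i+\dv(\rho_iV_i)=g_i$ on $I$, for $i=1,2$, with $V_i$ bounded and $M_i$ defined as above. Suppose that, in the region $|x-y|\le2\ell$, $\Phi(x,y)$ is Lipschitz and
\[
V_1(t,x)\cdot\nabla_x\Phi+V_2(t,y)\cdot\nabla_y\Phi\ge\Delta>0,\qquad|V_1(t,x)-V_2(t,y)|\lesssim\ell/|I| .
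\]
Then for every $r>0$,
\[
\int_I\iint_{|\Phi|\le r,\ |x-y|\le\ell}\rho_1(t,x)\rho_2(t,y)\,dx\,dy\,dt\lesssim\frac r\Delta\,M_1M_2 .
\]
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be a cutoff equal to $1$ on the unit ball and supported in its double. Differentiate in time the quantity
\[
\iint\arctan(\Phi/r)\,\chi((x-y)/\ell)\,\rho_1(t,x)\rho_2(t,y)\,dx\,dy=O(M_1M_2).
\]
The term in which the derivative falls on $\arctan$ has a non-negative integrand, which is at least $\frac\Delta{2r}\rho_1\rho_2$ in the stated region. The terms containing $\nabla\chi$, $g_1$ or $g_2$ have time integrals $O(M_1M_2)$.
\end{proof}

\subsection{The general estimate}
By Bernstein's inequality we may assume that $\mu$ is large. Rescale $x$ by $R=\lambda$ and $t$ by $\lambda^\sigma$. By Lemma \ref{pdo}, $w=P_\nu u_\lambda$ then satisfies
\begin{equation}\label{eqw}
\partial_tw=ip(x,D)w+O_{L^2}(1/R),
\end{equation}
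where $p\in S_R$ equals $(a_R\xi\cdot\xi)^\alpha$ near the support of $\hat w$. The same holds for $w'=P_{\nu'}u'_\mu$ with $R=\mu$. We apply Lemma \ref{dens} to each function in its own scale and then return to the original variables. There $v=-\nabla_\xi(a\xi\cdot\xi)^\alpha$, and both speeds are $\lesssim\Lambda:=\max(\lambda^{\sigma-1},\mu^{\sigma-1})$.

We write $w\bar w'=\sum\cB_\theta$, with $\theta$ dyadic and $\mu^{-1/3}\le\theta\lesssim1$, and attach to each $\theta$ a smooth partition of the two frequency supports into boxes. Let $c_0$ be a small constant.
\begin{enumerate}
\item[(a)] If $\sigma\ne1$ and $\lambda\lesssim\mu$, then $\cB_\theta$ is the part where $|\xi-\xi'|\sim\theta\mu$. The boxes are cubes of side $c_0\theta\mu$.
\item[(b)] If $\sigma\neq1$ and $\lambda\gg\mu$, only $\theta=1$ is used. The boxes are cubes of sides $c_0\lambda$ and $c_0\mu$.
\item[(c)] If $\sigma=1$, then $\cB_\theta$ is the part where $|\xi/|\xi|-\xi'/|\xi'||\sim\theta$. The boxes for $w$ have radial side $c_0\lambda$ and other sides $c_0\theta\lambda$, and likewise for $w'$.
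\end{enumerate}
The cutoffs are smooth, and for the smallest $\theta$ in (a) and (c) the sign $\sim$ is replaced by $\lesssim$. By \eqref{pt}, $|\cB_\theta|\lesssim\sum(\rho_Q\rho'_{Q'})^{1/2}$, where each box occurs in $O(1)$ pairs. On an interval $I$ of length $\le\theta/\Lambda$, we claim that each pair satisfies
\begin{equation}\label{cr1}
\int_I\iint_{|x-y|\lesssim1/(\theta\mu)}\rho_Q(x)\rho'_{Q'}(y)\,dx\,dy\,dt\lesssim\frac{M_QM'_{Q'}}{\theta^2\mu\Lambda}.
\end{equation}
For $\theta\sim\mu^{-1/3}$ this is trivial, since $|I|\lesssim(\theta^2\mu\Lambda)^{-1}$. Otherwise $v(x,\xi_Q)-v(x,\xi_{Q'})$ has size $\sim\theta\Lambda$ and gradient $O(\theta\Lambda)$. In case (a) this uses that $\xi\mapsto v$ is a diffeomorphism of $\R^n\setminus\{0\}$. The direction $e(x)$ of this vector is therefore Lipschitz. By \eqref{vel}, the fields $V$ are within $O(c_0\theta\Lambda)$ of the central velocities. So Lemma \ref{cross} applies with $\Phi=e(x)\cdot(x-y)$, $\ell=c_0\theta\gg1/(\theta\mu)$ and $\Delta\sim\theta\Lambda$, and it gives \eqref{cr1}.

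The densities are essentially constant on translates of the dual boxes, and $|Q'|\sim\mu^n\theta^d$. We sum over the pairs by Cauchy--Schwarz, and then over $O(1+\Lambda/\theta)$ intervals. The result is
\begin{equation}\label{Bth}
\|\cB_\theta\|_{L^2L^2}^2\lesssim\mu^n\theta^{d-2}\big(\mu^{-\sigma}+(\theta\mu)^{-1}\big).
\end{equation}
The right side is $\lesssim\mu^{n-\beta}$ in case (b), and $\lesssim\mu^{n-\beta}+\mu^{n-d/3}$ always. This proves \eqref{bil}, except in case (a) with $n=2$.

If $\mu=\lambda$, the same argument bounds $\|\cB_\theta\|_{L^2L^\infty}^2$ by $\lambda^n\theta^d$ times the right side of \eqref{Bth}. Also $|\cB_\theta|\lesssim\lambda^n\theta^d$. Hence, for $p\ge4$,
\[
\|\cB_\theta\|_{L^{p/2}L^\infty}^{p/2}\lesssim\lambda^{\frac{np}2}\theta^{\frac{dp}2-2}\big(\lambda^{-\sigma}+(\theta\lambda)^{-1}\big)\lesssim\lambda^{\frac{np}2}\big(\lambda^{-\beta}+\lambda^{-\frac{dp}6}\big).
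\]
This gives \eqref{str} for $P_\nu u_\lambda$ with $\nu\sim\lambda$. By Lemma \ref{off} and $J+1>n/2$, the remaining $\nu$ contribute $O(\lambda^{n/2-1})$ in $L^\infty$. Thus \eqref{str} holds.

\subsection{The planar case}
Let $n=2$ and $\sigma\ne1$, and let $w$ be as in \eqref{eqw}, in the rescaled variables. We shall prove that
\begin{equation}\label{plane}
\int_0^T\|w(t)\|_4^4\,dt\lesssim R^\epsilon\,T^{1/2}R^{-1/3}\qquad\text{for }R^{2/3}\le T\le R^{4/5}.
\end{equation}
By enlarging or subdividing the interval, this gives $R^\epsilon(1+T^{1/2}R^{-1/3}+TR^{-11/15})$ for every $T$. Taking $T=\lambda^\sigma$ and undoing the scaling, we get
\[
\|P_\nu u_\lambda\|_{L^4([-1,1]\times\R^2)}^4\lesssim\lambda^\epsilon\big(\lambda^{2-\sigma}+\lambda^{\frac53-\frac\sigma2}+\lambda^{\frac{19}{15}}\big)\lesssim\lambda^{2s_*(3)+\epsilon}.
\]
With H\"older's inequality, this is the missing case of \eqref{bil}.

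\step{Step 1: Change of the evolution variable.}
Fix a small $\epsilon_0$. We split $w$ into finitely many pieces $\chi(D)(\chi'(a_R)w)$, where $\chi$ and $\chi'$ are supported in balls of radius $\epsilon_0$, of frequencies and of matrices respectively. Each piece satisfies \eqref{eqw}, also after $a_R$ is replaced by its nearest point projection on the second ball. After a linear change of variables we may thus assume that $|a_R-I|\lesssim\epsilon_0$ and that $\hat w$ is supported within $O(\epsilon_0)$ of $(\omega_0,0)$, with $\omega_0\sim1$. Write $x=(z,y)$ and $\xi=(\zeta,\eta)$.

Multiply $w$ by a time cutoff at scale $T$. The result has norm $O(T^{1/2})$ in $L^2(\R^3)$, and its image under $D_t-p(x,D)$ has norm $O(T^{-1/2})$. Its part with time frequency $|\tau-\omega_0^\sigma|\ge C\epsilon_0$ is $O(T^{-1/2})$ in $H^1(\R^3)\subset L^4(\R^3)$, by ellipticity. Let $U$ be the remaining part.

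Let $\omega(\tau)=\tau^{1/\sigma}$, and let $\zeta=p_1(z,y,\tau,\eta)$ be the positive root of $a_R\xi\cdot\xi=\omega(\tau)^2$. We cut $p_1$ off outside a neighborhood of $(\tau,\eta)=(\omega_0^\sigma,0)$ which does not depend on $\epsilon_0$. Near the support of $\hat U$, $\zeta-p_1$ is a multiple of $\tau-p$ by a symbol in $S_R$. By \eqref{comp},
\[
\|(D_z-p_1(z,y,D_t,D_y))U\|_{L^2(\R^3)}\lesssim T^{-1/2}.
\]
We now regard $z$ as the time and $(t,y)$ as the space variable. Divide the $z$-axis into intervals of length $T$. On each of them $U$ satisfies \eqref{model} up to a constant factor, and by the energy estimate these factors are square summable. So it suffices to bound $\|U\|_{L^4(I\times\R^2)}^4$ on one such interval $I$.

Let $\theta\ge R^{-1/3}$ be dyadic, and put
\[
\Gamma_\theta=\Big(1+\frac T{\theta R}\Big)^{1/2},\qquad\mu_\theta=\frac{c_0\theta}{\Gamma_\theta}\gtrsim T^{-1/2}.
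\]
Write $|U|^2=\sum_\theta\sum_{\mu}\cB_{\theta,\mu}$, where $\mu=2^j\mu_\theta$, $j\ge0$, and $\cB_{\theta,\mu}$ is the Littlewood--Paley piece of $|U|^2$ with $|\eta|\sim\theta$, $|\tau|\sim\mu$. For the smallest $\theta$ or $\mu$, $\sim$ means $\lesssim$. Only $\theta,\mu\lesssim\epsilon_0$ occur, so there are $O(\log^2R)$ terms. Since $\Gamma_\theta\lesssim T^{1/2}R^{-1/3}$, \eqref{plane} will follow from
\begin{equation}\label{goal}
\|\cB_{\theta,\mu}\|_{L^2(I\times\R^2)}^2\lesssim\Gamma_\theta .
\end{equation}
Below, $c_0$ is chosen first and $\epsilon_0$ afterwards. We use cutoffs $\chi_Q$ which are products of a function of $\tau$ and a function of $\eta$. The first factor commutes with $p_1$, so only the scale in $\eta$ matters in \eqref{comm}.

\step{Step 2: Transversal crossings.}
Let $\mu=\mu_\theta$. We use boxes of size $\mu_\theta\times c_0\theta$ in $(\tau,\eta)$, which have eccentricity $\Gamma_\theta\lesssim1/\theta$, and subintervals $I'\subset I$ of length $\le\theta R$. For the pairs which contribute,
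\[
\int_{I'}\iint_{(t-t',y-y')\in Q^*}\rho_Q(t,y)\rho_{Q'}(t',y')\lesssim\theta^{-2}M_QM_{Q'}.
\]
This is trivial for $\theta\sim R^{-1/3}$. Otherwise the velocities in $y$ differ by $\sim\theta$, because $|\partial_\eta^2p_1|\sim1$, and we apply Lemma \ref{cross} with $\Phi=\pm(y-y')$ and $\ell=c_0\theta R\gg1/\mu_\theta$. Summing over the pairs and over $O(\Gamma_\theta^2)$ subintervals, we bound the left side of \eqref{goal} by $C\mu_\theta\theta\cdot\theta^{-2}\,\Gamma_\theta^2\lesssim\Gamma_\theta$.

\step{Step 3: Longitudinal crossings.}
Let $\mu>\mu_\theta$. We use boxes of size $c_0\mu\times c_0\mu^{1/2}$. Since $\mu\gtrsim T^{-1/2}$ and $T\le R^{4/5}$, we have $T\lesssim\mu^{1/2}R$. So Lemma \ref{dens} applies on all of $I$, with $C\mu^{1/2}$ in place of $\theta$. Also $\theta\le c_0\mu^{1/2}$ if $\epsilon_0$ is small. Hence the pairs which contribute have $|\tau_Q-\tau_{Q'}|\sim\mu$ and $|\eta_Q-\eta_{Q'}|\lesssim c_0\mu^{1/2}$.

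By homogeneity, $\partial_\eta p_1$ depends on $(\tau,\eta)$ only through $\eta/\omega(\tau)$. Put $e=(1,\eta_Q\omega'(\tau_Q)/\omega(\tau_Q))$ and $v=-\nabla_{\tau,\eta}p_1$. Then, at the center of $Q$ and for \emph{all} $(z,y)$,
\[
\partial_\eta(e\cdot v)=0,\qquad\partial_\tau(e\cdot v)=-\omega''(\tau_Q)+O(\epsilon_0^{1/2}).
\]
Here $|\omega''|\sim1$, because $\sigma\ne1$. By Taylor's formula and \eqref{vel}, $e\cdot(V_Q-V_{Q'})$ has a fixed sign and size $\sim\mu$ when the two fields are evaluated at points within $2\ell$ of each other, with $\ell=c_0\mu R$. At such points $|V_Q-V_{Q'}|\lesssim\mu^{1/2}\lesssim\ell/T$. So Lemma \ref{cross} applies on $I$, with $\Phi=\pm e\cdot(t-t',y-y')$ and $\Delta\sim\mu$.

Let $S$ be the box of size $\mu\times\theta$. The contribution of the pair to $|\cB_{\theta,\mu}|$ is $\lesssim\kappa_S*|U_QU_{Q'}|$. By Cauchy--Schwarz, its squared $L^2$ norm is at most a constant times
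\[
\int_I\iint\kappa_S(t-t',y-y')\rho_Q(t,y)\rho_{Q'}(t',y').
\]
The part where the two points are more than $\ell$ apart is $O(M_QM_{Q'})$, since $\ell\min(\mu,\theta)\gtrsim R^{1/5}$. On $2^jS^*$ we have $|\Phi|\lesssim2^j(\mu^{-1}+\theta^{-1})$. Summing over $j\ge0$ and over the pairs, we bound the left side of \eqref{goal} by a constant times
\[
1+\mu\theta\,\frac{\mu^{-1}+\theta^{-1}}\mu\lesssim1+\frac\theta{\mu_\theta}\lesssim\Gamma_\theta .
\]
This completes the proof of Theorem \ref{C}.\qed

\section{Proof of Theorem \ref{A}}

We solve
\begin{equation}\label{duh}
u(t)=e^{itL^\alpha}u_0+i\int_0^te^{i(t-t')L^\alpha}P(u,\bar u)(t')\,dt'.
\end{equation}
It suffices to find a space $X_T^s$ into which $e^{itL^\alpha}$ maps $H^s$ boundedly, and on which the multilinear operator given by each monomial in \eqref{duh} has norm $O(T^\gamma)$ for some $\gamma>0$. The contraction principle and the analytic implicit function theorem then give the result, with $T=1$ for small data.

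\step{Case 1: $N\ge5$ or $s\ge n/2$.}
Choose $p\ge4$ with $p>N-1$ and $s>\frac n2-\min(\frac\beta p,\frac d6)$, and let
\[
X_T^s=C([-T,T]:H^s)\cap L^p([-T,T]:L^\infty).
\]
By Lemma \ref{dom} and \eqref{str}, $e^{itL^\alpha}$ maps $H^s$ to $X^s_T$. Hence the integral in \eqref{duh} maps $L^1H^s$ to $X^s_T$. The multilinear bounds follow from H\"older's inequality in time and
\[
\|u_1\cdots u_j\|_{s,2}\lesssim\sum_i\|u_i\|_{s,2}\prod_{l\ne i}\|u_l\|_\infty .
\]

\step{Case 2: $N=3$ and $s<n/2$.}
As in \cite{BGT2}, we use the norms
\[
\|u\|_{X^{s,b}}=\|(1+L)^{s/2}e^{-itL^\alpha}u\|_{H^b_tL^2_x}.
\]
Fix $s'\in(s_*,s)$, and note that $s'>(n-1)/2$. Put $m_{\nu\lambda}=1$ if $C_0^{-1}\le\nu/\lambda\le C_0$, and $m_{\nu\lambda}=\nu^{1/2}\|P_\nu\Pi_\lambda\|$ otherwise. We claim that, for some $b'<1/2$,
\begin{equation}\label{bilX}
\|P_\nu u\,P_{\nu'}u'\|_{L^2([-1,1]\times\R^n)}\lesssim\min(\nu,\nu')^{s'}c_\nu(u)c_{\nu'}(u'),
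\end{equation}
where $c_\nu(u)=\sum_\lambda m_{\nu\lambda}\|\Pi_\lambda u\|_{X^{0,b'}}$.

Indeed, decompose $u$ and $u'$ spectrally. Bernstein's inequality and $X^{0,1/4}\subset L^4L^2$ bound each term by $\min(\nu,\nu')^{n/2}\|P_\nu\Pi_\lambda\|\|P_{\nu'}\Pi_\mu\|$ times the $X^{0,1/4}$ norms. This suffices unless $\nu\sim\lambda$ and $\nu'\sim\mu$. In that case \eqref{bil} extends to $X^{0,b}$, $b>1/2$, by superposition of modulated free solutions, and we interpolate between the two bounds.

Since $s<n/2\le J+1/2$, Lemma \ref{off} shows that $(\nu/\lambda)^{\pm s}m_{\nu\lambda}$ is summable over the off-diagonal pairs. Thus $\sum_\nu\nu^{\pm2s}c_\nu(u)^2\lesssim\|u\|^2_{X^{\pm s,b'}}$.

Let $\nu_1\ge\nu_2\ge\nu_3$. The integral of $\prod_{j=1}^4P_{\nu_j}u_j$ over $[-1,1]\times\R^n$, with any choice of conjugates, vanishes unless $\nu_4\lesssim\nu_1$. By \eqref{bilX} it is $O((\nu_2\nu_3)^{s'}\prod c_{\nu_j}(u_j))$. Summing, and using duality in $u_4\in X^{-s,b'}$, we obtain
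\[
\|u_1u_2u_3\|_{X^{s,-b'}}\lesssim\prod_{j=1}^3\|u_j\|_{X^{s,b'}}
\]
for functions supported in $|t|\le1$. Quadratic terms are treated in the same way, with the dual function placed in $L^2$. Let $X^s_T$ be the restriction to $[-T,T]$ of $X^{s,b}$, where $1/2<b<1-b'$. The integral in \eqref{duh} maps $X^{s,-b'}$ to $X^s_T$ with norm $O(T^{1-b-b'})$. This is an estimate in the time variable alone, see \cite[Section 2]{BGT2}. The proof is complete.\qed

\section{Proof of Theorem \ref{B}}

\subsection{Reduction to a linear statement}
It suffices to find $a$ with the following property.

\smallskip\noindent
$(*)$ \emph{For every $\epsilon>0$ there are arbitrarily large $\lambda$, with times $t_\lambda\to0$ and functions $f$, such that $\|f\|_2=1$, $f=1_{[\lambda/4,4\lambda]}(\sqrt L)f$, and}
\[
\int_0^{t_\lambda}\|e^{itL^\alpha}f\|_{N+1}^{N+1}\,dt\ge\lambda^{(N-1)s_*-\epsilon}.
\]

Indeed, let $s_1=s_*+\epsilon$, $\delta=\lambda^{-2\epsilon}$ and $u_0=\delta\lambda^{-s_1}f$. By Section 4, the solution exists on $[0,1]$, and replacing $u$ by $e^{itL^\alpha}u_0$ inside the integral in \eqref{duh} produces an error $O(\delta^{2N-1})$ in $H^{s_1}$. Therefore, at $t=t_\lambda$,
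\[
|\langle u(t)-e^{itL^\alpha}u_0,e^{itL^\alpha}f\rangle|\ge\delta^N\lambda^{-s_1}\big(\lambda^{-N\epsilon}-C\delta^{N-1}\big).
\]
So the left side of \eqref{C2} is $\gtrsim\lambda^{-3N\epsilon}\|u_0\|_{s,2}$, while $\|u_0\|_{s,2}\lesssim\lambda^{s-s_*}$. For small $\epsilon$ this contradicts \eqref{C2}.

If $\sigma\le1$ and $s_*=\frac n2-\frac\sigma{N-1}$, then $(*)$ holds by scaling, with $a=I$ and $t_\lambda=\lambda^{-\sigma}$. The case $\sigma>1$, $s_*=\frac n2-\frac1{N-1}$ is treated in \S\ref{smooth}. Otherwise the second term in \eqref{sstar} is the larger one, so $n\le3$ and $J=1$. This is treated in \S\ref{guide} and \S\ref{coupled}. From now on $m=n-1$.

\subsection{A single waveguide}\label{guide}
When $J=1$, it is enough to prove $(*)$ with a Lipschitz matrix $a_\lambda$ depending on $\epsilon$ and $\lambda$, provided $\|a_\lambda-I\|_\infty\to0$, $\|\nabla a_\lambda\|_\infty$ is bounded by an absolute constant, and the spectral support of $f$ lies in $[\lambda/2,3\lambda]$. To see this, take a sequence of such matrices with $\epsilon\to0$. Mollify each $a_\lambda-I$, cut it off outside a large ball, and translate the balls so that they are disjoint. The sum is smooth, Lipschitz, and tends to $0$ at infinity. Bounded pointwise convergence of uniformly elliptic coefficients implies strong resolvent convergence. So, by Fatou's lemma, each lower bound survives up to a factor $2$ for a smooth spectral truncation of $f$, if the mollification is fine enough and the ball large enough.

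We take $x=(z,y)\in\R\times\R^m$ and $L=-(1+V(y))\partial_z^2-\Delta_y$. Note that a function with $L^2$ norm $\gtrsim1$ on a set of measure $\mathcal V$ satisfies
\begin{equation}\label{vol}
\|u\|_{N+1}^{N+1}\gtrsim\mathcal V^{-(N-1)/2}.
\end{equation}

Let $\nu=\lambda^{1/3-\epsilon}$ and $V=\min(\nu^2|y|^2,\nu^{-2})$. For $k\in[\lambda,2\lambda]$, the Gaussian $e^{-k\nu|y|^2/2}$ is an eigenfunction of $k^2(1+V)-\Delta_y$ up to $O(\lambda^{-\infty})$, with eigenvalue $\omega_k^2=k^2+mk\nu$. Let $\phi_k$ be its spectral projection within $\lambda^{-1}$ of this value. We have $\partial_k^2\omega_k^\sigma=O(\lambda^{\sigma-2})$, and $\partial_k^2\omega_k=o(\lambda^{-2})$. So $\omega_k^\sigma$ is affine up to $O(1)$ on $[\lambda,\lambda+\mu]$, where $\mu=\lambda^{1-\alpha}$ in general and $\mu=\lambda$ if $\sigma=1$.

Let $f$ be the normalized multiple of $\int_\lambda^{\lambda+\mu}e^{ikz}\phi_k\,dk$. For $t\le\lambda^{-\epsilon}$, $e^{itL^\alpha}f$ is a translate of $f$, up to a phase and an error $o(1)$ in $L^2$. Thus \eqref{vol} holds with $\mathcal V\sim\mu^{-1}(\lambda\nu)^{-m/2}$. This gives $(*)$ with the exponent $\frac m3+\ell_\alpha$ when $\alpha\le2/5$ or $\alpha=1/2$.

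\subsection{Coupled waveguides and the exponent $19/30$}\label{coupled}
Let $n=2$ and $\sigma\ne1$, and fix a small $\epsilon$. We make $\omega_k^\sigma$ almost affine on an interval of length $\lambda^{3/5-2\epsilon}$. Put
\[
\eta=\lambda^{-\epsilon},\qquad\mu=\eta\lambda^{3/5},\qquad g=\mu^2\lambda^{-4/3},\qquad\ell=\lambda^{4/15}+o(1).
\]
Let $V=\lambda^{-2/3}W(Y)$ with $Y=\lambda^{2/3}y$. The function $e^{ikz}\phi(Y)$ solves $Lu=\omega^2u$ when
\begin{equation}\label{ode}
-\phi''+(k/\lambda)^2W\phi=E\phi,\qquad\omega^2=k^2+\lambda^{4/3}E .
\end{equation}
We write $k=\lambda+\mu\xi$ and $E=-1+g\delta$, with $\xi$ bounded and $\delta$ small, both complex. Then $k/\lambda=1+o(g)$.

\step{Step 1: The potential.}
Fix $W_0\in C_0^\infty(-1,1)$, even and non-positive, such that $-\partial_Y^2+W_0$ has ground state energy $-1$. Let $\phi_0>0$ be the normalized ground state and $c_*=\phi_0(1)$. Fix an integer $K\ge1/\epsilon$, and consider
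\[
h(\delta)=\sum_{i=1}^K\frac{w_i}{x_i(1-x_i\delta)}=\cfrac{\mathsf b_1}{\mathsf a_1-\delta-\cfrac{\mathsf b_2}{\mathsf a_2-\delta-\cdots}} ,
\]
where $w_i>0$ and the $x_i\neq0$ are distinct and of one sign. The right side is the Jacobi continued fraction of $h$, of length $K$. Its coefficients $\mathsf a_i\in\R$, $\mathsf b_i>0$ depend continuously on $(w_i,x_i)$. The associated Jacobi matrix has eigenvalues $1/x_i$, so it is definite. Hence all tails of the fraction are finite and non-zero for small $\delta$.

Let $W$ be even about $Y=-\ell$, with $W=Y$ on $[-\ell,0]$. On $Y>0$ let $W$ vanish, except on $K$ intervals of length $2$, called wells. On the $i$-th well, $W$ is a translate of $(1+g\mathsf a_i/\int W_0\phi_0^2)W_0$. This well is preceded by a gap of length $d_i$, where
\[
2c_*^2e^{-2d_1}=g\eta\,\mathsf b_1,\qquad4c_*^4e^{-2d_i}=g^2\mathsf b_i\quad(i\ge2).
\]
For large $\lambda$, $\|V'\|_\infty$ is bounded by an absolute constant and $\|V\|_\infty\lesssim\lambda^{-2/5}$.

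\step{Step 2: The eigenvalue curve.}
Where $W=0$, put $r=(\gamma\phi+\phi')/(\gamma\phi-\phi')$ with $\gamma=\sqrt{-E}$. This is the ratio of the growing to the decaying exponential in $\phi$.

Consider first the solution which decays at $+\infty$. Let $r_i^+$ and $r_i^-$ be the values of $r$ at the right and left ends of the $i$-th well, so that $r_K^+=0$. Crossing the $i$-th gap to the left multiplies $r$ by $e^{-2d_i}(1+o(1))$. If $r_i^+=O(g)$, then $\phi$ is proportional to $\phi_0+O(g)$ on the well, and integrating $(\phi_0\phi'-\phi_0'\phi)'$ over the well gives
\[
2c_*^2(r_i^++1/r_i^-)=g(\mathsf a_i-\delta+o(1)).
\]
Here we used $\gamma-1=-g\delta/2+O(g^2)$ and $\int_{|Y|>1}\phi_0^2=c_*^2$. By descending induction on $i$, $r(0)=\eta(h(\delta)+o(1))$.

Next consider the solution with $\phi'(-\ell)=0$. On $[-\ell,0]$, \eqref{ode} is Airy's equation in $X=(k/\lambda)^{2/3}(Y-E\lambda^2/k^2)$. By the asymptotics of the Airy functions, $\phi$ is proportional to $\cos\Theta\,\mathrm{Ai}(X)-\sin\Theta\,\mathrm{Bi}(X)$, where
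\begin{align*}
\Theta&=\tfrac23\tfrac k\lambda\big(\ell+E\tfrac{\lambda^2}{k^2}\big)^{3/2}-\tfrac\pi4+O(\ell^{-3/2})\\
&=\tfrac23(\ell-1)^{3/2}-\tfrac\pi4+\eta\big(\tfrac23\xi+o(1)\big).
\end{align*}
The second line uses $\ell^{3/2}\mu/\lambda=\eta(1+o(1))$ and $\ell^{1/2}g\sim\eta^2$. For $k=\lambda$ and $E=-1$, $r(0)$ is a fixed non-constant real M\"obius function of $\tan\Theta$. We adjust $\ell$ so that $r(0)=0$ at $\xi=\delta=0$. Then $r(0)=\eta(c_1\xi+o(1))$, with an absolute real constant $c_1\ne0$.

Thus \eqref{ode} has an eigenfunction, even about $-\ell$, along an analytic curve
\begin{equation}\label{curve}
c_1\xi=h(\delta)+o(1),
\end{equation}
which is real for real $\delta$. The error is continuous in $(w_i,x_i)$ and locally uniform in these parameters. By Cauchy's estimates, the same holds for its derivatives in $\delta$.

\step{Step 3: Choice of the parameters.}
Given $\xi_0\in\R$, consider the curve $\delta=\delta(\xi)$ along which $\omega^\sigma$ is exactly affine in $k$, with $\delta(\xi_0)=\sigma-1$ and $\delta'(\xi_0)=0$. Along it, $\partial_k^2\omega^2=4-2\sigma+o(1)$. Since $\omega^2=k^2-\lambda^{4/3}+\mu^2\delta$, we get $\delta=(1-\sigma)((\xi-\xi_0)^2-1)+o(1)$. One branch of this curve is
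\begin{equation}\label{target}
c_1\xi=c_1\xi_0+h_0(\delta)+o(1),\qquad h_0(\delta)=\pm c_1\sqrt{1+\delta/(1-\sigma)},
\end{equation}
where the sign is chosen so that $h_0$ is increasing.

By the Stieltjes representation of the square root, the Taylor coefficient of $h_0$ of order $j\ge1$ is $\int x^{j-1}d\nu(x)$, where $\nu$ has a positive density on the interval between $0$ and $1/(\sigma-1)$. That of $h$ is $\sum w_ix_i^{j-1}$. So the Gauss quadrature weights and nodes of $\nu$, with a suitable $\xi_0$, make $h-h_0-c_1\xi_0=O(\delta^{2K+1})$. These are $2K+1$ equations in $(\xi_0,w_i,x_i)$. Their Jacobian is a non-zero multiple of a confluent Vandermonde determinant, so it does not vanish. By Brouwer's theorem, for large $\lambda$ there are nearby parameters for which the exact curves \eqref{curve} and \eqref{target} agree to order $2K$ at $\delta=0$.

Let $k_1$ be the value of $k$ at that point, and let $\omega_k$ be the value of $\omega$ on \eqref{curve}. For $|k-k_1|\le\eta\mu$, the values of $\omega^2$ on the two curves differ by $O(\mu^2\eta^{2K+1})=o(1)$. Hence $\omega_k^\sigma$ is affine up to $o(1)$ on this interval.

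\step{Step 4: The wave.}
Normalize the eigenfunction $\phi_k$ to be $\phi_0+o(1)$ on the first well. By Step 2 it is $O(1)$ on the other wells and decays exponentially away from them. On $[-\ell,0]$ it is $O((g/\eta)^{1/2}\langle Y\rangle^{-1/4})$, which contributes $O(\eta)$ to $\int\phi_k^2\,dY$. So $\|\phi_k\|_2\lesssim1$. Therefore the solution
\[
u=\int_{|k-k_1|\le\eta\mu}e^{i(kz+t\omega_k^\sigma)}\phi_k(\lambda^{2/3}y)\,dk
\]
satisfies $\|u\|_2^2\lesssim\eta\mu\lambda^{-2/3}$. For each $t\in[0,1]$, we have $|u|\gtrsim\eta\mu$ on a set of measure $\mathcal V\sim(\eta\mu)^{-1}\lambda^{-2/3}=\lambda^{-19/15+2\epsilon}$. By \eqref{vol}, $(*)$ holds with the exponent $19/30$.

\subsection{A smooth metric with periodic refocusing}\label{smooth}
Let $1<\sigma\le2$ and $n\ge2$. We construct quasimodes which focus at one point and whose frequencies $\omega$ have $\omega^\sigma$ in an arithmetic progression. We work with a smooth metric $g$ on $\R^n$, Euclidean outside a ball, and take $a=g^{-1}$. Conjugation by $(\det g)^{1/4}$ turns $-\Delta_g$ into $L$ plus a bounded potential, and bounded errors will be harmless.

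Let $q\ge28$ be an integer and $B$ a large power of $4$, and put
\[
\lambda=B^{q^2},\qquad h=B^{10}/\lambda,\qquad T_0=10-\log h .
\]
Implicit constants may depend on $q$ but not on $B$. We write $A\lessapprox A'$ if $A\lesssim B^{Cq}A'=\lambda^{C/q}A'$ with $C=C(n)$. \emph{Negligible} means $O(B^{-\infty})$.

\step{Step 1: The manifold.}
Let $X=(\varrho,Z)\in(0,\infty)\times\R^m$ be coordinates on hyperbolic space, with the isometry $X^*=X/|X|^2$. Consider the hyperbolic solid torus $\cT=\{|Z|<2\varrho\}/(X\sim4X)$, the Euclidean ball $\cD=\{|x|<2\}$, and two tubes
\[
\cZ_\pm=\{(z,y):\tfrac12<\pm z<\tfrac{26}5,\ |y|<\tfrac1{100}\}.
\]
Let $\theta(y)=(\sqrt{1-|y|^2},y)$. For $|z|<2$, identify $(z,y)$ with $z\theta(y)\in\cD$. Also identify
\[
(z,y)\in\cZ_+\ \text{with}\ (e^{z-5},e_1+y),\qquad(z,y)\in\cZ_-\ \text{with}\ (e^{-z-5},e_1-y)^*,
\]
whenever these points lie in $\cT$. The two images in $\cT$ are disjoint. The charts at the two ends of each tube have the same orientation, and for $n=2$ both tubes meet the same boundary circle of $\cT$. The resulting manifold $\mathcal M$ is thus a solid torus with an orientable handle, and it embeds in $\R^n$.

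On $\cZ_\pm$ we use the metric $(1+\zeta'(z)V_\pm(y))^2dz^2+\mathsf g_z$. Here $\mathsf g_z$ is a fixed smooth family of metrics in $y$, equal to $z^2|d\theta|^2$ for $|z|\le2$ and to $e^{10-2|z|}dy^2$ for $|z|\ge4$. The function $\zeta$ is smooth and odd, with $\zeta=0$ on $[0,2]$ and $\zeta=1$ on $[4,\infty)$. The real functions $V_\pm$ are smooth, supported in $O=\{|y|<1/200\}$, and small in $C^2$. They will be chosen in Step 4. The metrics agree on the overlaps. All our functions will be supported in a fixed compact subset of $\mathcal M$, and we extend the metric from a neighborhood of that set to $\R^n$.

\step{Step 2: Quasimodes.}
For $\omega\in[\lambda,2\lambda]$, $k=2h\omega$ and $\vartheta=\omega T_0-3m\pi/4$, define
\[
\mathcal U\psi(y)=e^{i\vartheta+i\omega V_-(y)}\Big(\frac k{2\pi}\Big)^{m/2}\int e^{ik(y-e_1)\cdot(y'+e_1)+i\omega V_+(y')}\psi(y')\,dy' .
\]

\begin{lemma}\label{qm}
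Suppose $\psi\in C_0^\infty(O)$ satisfies, for all $\gamma$ and all $|r|\le1$,
\begin{equation}\label{fix}
|\partial^\gamma(e^{ir\omega V_\pm}\psi)|\lessapprox_\gamma B^{10|\gamma|},\qquad\|\mathcal U\psi-\psi\|_{L^\infty(\R^m)}\lessapprox\lambda^{-1}.
\end{equation}
Then there is $E\in C_0^\infty(\mathcal M)$ with $\|E\|_2+\|(\Delta_g+\omega^2)E\|_2\lessapprox1$, which for $x\in\cD$, $|x|\le1$, equals
\[
E_\cD(x)=\Big(\frac\omega{2\pi}\Big)^{m/2}\int e^{i\omega x\cdot\theta(y)}\psi(y)(1-|y|^2)^{-1/4}dy .
\]
\end{lemma}

\begin{proof}
Call $F$ a quasi-solution if $F$ and $(\Delta_g+\omega^2)F$ are $\lessapprox1$ in $L^2$. Write $F\approx F'$ if $\lambda|F-F'|+|\nabla(F-F')|\lessapprox1$. Quasi-solutions can be glued by a cutoff if they are related in this way on the support of its gradient.

On $\cZ_\pm$ put
\[
E_\pm=e^{\mp im\pi/4}e^{i\omega(z+\zeta V_\pm)}(\det\mathsf g_z)^{-1/4}\psi(y).
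\]
The part of $\Delta_g$ containing $\partial_z$ gives $(-\omega^2+O(1))E_\pm$, and the part containing $\partial_y$ is controlled by \eqref{fix}. So $E_\pm$ are quasi-solutions. So is $E_\cD$, which solves the equation exactly and has norm $\lesssim\|\psi\|_2$ on $\cD$ by Plancherel's theorem. Stationary phase gives $E_\cD\approx E_++E_-$ for $1\le|x|\le3/2$.

Let $\phi(e_1+y)=e^{i\omega V_+(y)}\psi(y)$, and consider the Poisson integral
\[
\mathcal W(X)=\Big(\frac\omega\pi\Big)^{m/2}\int\Big(\frac\varrho{\varrho^2+|Z-Z'|^2}\Big)^{\frac m2-i\omega}\phi(Z')\,dZ' .
\]
It solves $-\Delta\mathcal W=(\omega^2+m^2/4)\mathcal W$. We study it in the cone $|Z|<2\varrho$, with $C_1$ a large constant.

(i) For $1/4\le|X|\le C_1$, substitute $Z'=Z+\varrho u$. Stationary phase at $u=0$ gives $\mathcal W\approx e^{im\pi/4}\varrho^{m/2+i\omega}\phi(Z)$.

(ii) For $C_1\le|X|\le1/(Bh)$ and $|Z|\ge\varrho$, the gradient of the phase in $Z'$ has size $\sim\omega/|X|\ge B^{11}$, and its higher derivatives are $O(\omega/|X|)$. By \eqref{fix} and integration by parts, $\mathcal W\approx0$.

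(iii) For $1/(Bh)\le|X|\le4/h$, write $X^*=h(\varrho^\sharp,Z^\sharp)$. Then
\[
\varrho^2+|Z-Z'|^2=|X|^2\big(1-2hZ^\sharp\cdot Z'+|X^*|^2|Z'|^2\big),
\]
and $\omega|X^*|^2\lessapprox\lambda^{-1}$. Hence
\[
\mathcal W\approx h^{-i\omega}(\varrho^\sharp)^{\frac m2-i\omega}\Big(\frac k{2\pi}\Big)^{m/2}\int e^{-ikZ^\sharp\cdot Z'}\phi(Z')\,dZ' .
\]

(iv) On $|X|=r\ge C_1$, in the variables $v=Z/r$ and $u=Z'/r$, the phase is $\omega\log(1-2v\cdot u+|u|^2)$. Its mixed Hessian is non-degenerate, so the corresponding oscillatory integral operator has $L^2$ norm $O(\omega^{-m/2})$, see \cite[Chapter IX, \S1]{St}. Thus $\mathcal W$ has $L^2$ norm $\lesssim\|\phi\|_2$ on each dyadic shell.

Multiply $\mathcal W$ by a cutoff in $\log|X|$ which equals $1$ for $1/2\le|X|\le2/h$ and is supported in $1/4\le|X|\le4/h$. Where this cutoff varies, $\mathcal W\approx0$ by (i), (iii) and \eqref{fix}. Multiply also by $e^{5i\omega-im\pi/2}$, and sum over the dilations $X\mapsto4^jX$. At each point only $O(\log\lambda)$ terms are non-zero, so we obtain a quasi-solution $E_\cT$ on $\cT$.

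On $\varrho\le|Z|\le3\varrho/2$, the term (i) reproduces $E_+$, and the term (iii) reproduces $E_-$ with $\mathcal U\psi$ in place of $\psi$. So $E_\cT\approx E_++E_-$ there. Gluing $E_\cD$, $E_++E_-$ and $E_\cT$ gives $E$.
\end{proof}

\step{Step 3: The frequencies.}
Let $j$ range over $q\le j<q^2-q$, and let $K=6q$. Let $\mathcal L$ be the set of vectors $l=(l_j)$ of non-negative integers with $\sum l_j\le K$. Put
\[
M=8\,\#\mathcal L,\quad T=MT_0\sim\log B,\quad\tau=\frac{2\pi\sigma\lambda^{\sigma-1}}T,\quad\Theta(\omega)=\frac{2\pi\omega^\sigma}\tau .
\]
For each integer vector $b$ with $0\le b_j\le B/(30K)$, let $\mu_b=\lambda+\sum b_jB^j$. Since $\Theta'\ge T\ge2\pi$ on $[\lambda,\infty)$, we can choose $\omega_b\in[\mu_b,\mu_b+1]$ with $\omega_b^\sigma\in\tau\Z$. These numbers are $2$-separated, there are $\gtrapprox\lambda$ of them, and $\omega_b/\lambda=1+O(B^{-q})$. With $d_l=2\pi\sum l_jB^{-j-1}$, we have
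\begin{equation}\label{read}
\omega_bd_l\in\tfrac{2\pi}B\big(l\cdot b+[0,\tfrac1{10}]\big)+2\pi\Z,\qquad0\le l\cdot b<B .
\end{equation}

We claim that there are real functions $G_l$ on $\{0,\dots,B-1\}$, with $|G_l|\lesssim B^{1-q}$, such that for all $b$
\begin{equation}\label{res}
\operatorname{dist}\Big(\omega_b\Big(T+\sum_{l\in\mathcal L}G_l(l\cdot b)\Big),2\pi\Z\Big)\lessapprox\lambda^{-1}.
\end{equation}
Give a polynomial $\sum c_\gamma b^\gamma$ the submultiplicative norm $\sum|c_\gamma|B^{|\gamma|}$. The linear form $\mu_b/\lambda-1$ has norm $\lesssim B^{-q}$. Let $D_1,D_2,D_3$ be the Taylor polynomials of degree $3q$, in this form, of
\[
\Theta'(\mu_b)-T,\qquad\Theta(\mu_b)-\mu_b\Theta'(\mu_b),\qquad1/\mu_b .
\]
The errors are $O(\lambda^{-2})$. Since $\Theta'(\lambda)=T$, the norm of $D_1$ is $\lesssim B^{1-q}$. That of $D_3$ is $\lesssim\lambda^{-1}$. Reduce modulo $2\pi$ the coefficients of $D_2$, as a polynomial in $b$. This gives $\tilde D_2$, of norm $\lesssim B^{3q}$.

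The polynomial $D=D_1+\tilde D_2D_3$ has degree $\le K$ and norm $\lesssim B^{1-q}$. Modulo $2\pi$, and up to errors $\lessapprox\lambda^{-1}$,
\[
\omega_b(T+D(b))\equiv\omega_b\Theta'(\mu_b)+\Theta(\mu_b)-\mu_b\Theta'(\mu_b)\equiv\Theta(\omega_b)\equiv0,
\]
because $|\Theta''|\lesssim T/\lambda$. By polarization, each monomial $b^\gamma$ with $|\gamma|\le K$ is a combination of the powers $(l\cdot b)^{|\gamma|}$, $l\in\mathcal L$, with bounded coefficients. So $D(b)=\sum_lG_l(l\cdot b)$, which proves \eqref{res}.

\step{Step 4: Choice of $V_\pm$.}
Fix disjoint open balls $O_q$, $q\ge28$, in a compact subset of $O$. Fix distinct points $p_0,\dots,p_{M-1}\in O_q$, and put $p_M=p_0$ and $w=(2B^{10})^{-1/2}$. We have
\[
(y-e_1)\cdot(y'+e_1)=(y-p_{i+1})\cdot(y'-p_i)+A_i(y)+A_i'(y'),
\]
with affine functions $A_i,A_i'$ independent of $B$. Given functions $v_i$, we set
\begin{align*}
V_+(y)&=v_i((y-p_i)/w)-2hA_i'(y)&&\text{for }|y-p_i|\le1/B,\\
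V_-(y)&=-2hA_i(y)&&\text{for }|y-p_{i+1}|\le1/B,
\end{align*}
and cut these off within distance $2/B$ of the centers. Let $\Psi$ be supported in $|Y|\le B^4$. For $|y-p_{i+1}|\le1/B$, the image of $\Psi((y-p_i)/w)$ under $\mathcal U$ is then
\begin{equation}\label{lap}
e^{i\vartheta}\mathcal F(e^{i\omega v_i}\Psi)\Big(\frac{y-p_{i+1}}w\Big),
\end{equation}
where
\[
\mathcal F\Psi(Y)=\Big(\frac\omega{2\pi\lambda}\Big)^{m/2}\int e^{i\frac\omega\lambda Y\cdot Y'}\Psi(Y')\,dY' .
\]
For other $y$, the image has the same modulus as \eqref{lap}. Note that $\mathcal F^4=1$.

Fix $\chi\in C_0^\infty(-\frac12,\frac12)$ with $\chi\ge0$ and $\chi=1$ on $[-\frac13,\frac13]$. With sums over $\nu\in\Z$, put
\begin{gather*}
\Psi_0(Y)=\sum\chi(\nu/B^3)\chi(2|Y-\nu e_1|),\qquad S(Y)=\sum\nu\,\chi(Y_1-\nu),\\
G_l^\sharp(Y)=\sum G_l(\nu\bmod B)\,\chi(\tfrac{B}{2\pi}Y_1-\nu).
\end{gather*}
To each $l\in\mathcal L$ assign a block of eight consecutive indices $i$, on which the $v_i$ are
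\[
-d_lS,\quad G_l^\sharp,\quad0,\quad0,\quad d_lS,\quad0,\quad0,\quad0 .
\]
These choices do not depend on $b$, and $|\partial^\gamma V_\pm|\lesssim B^{3-q+6|\gamma|}$ on $O_q$. For large $B=B_q$, the $C^{[q/7]}$ norm is therefore at most $2^{-q}$. Making the construction in every $O_q$ thus defines smooth functions $V_\pm$, and one smooth metric $g$.

Now fix $q$ and $\omega=\omega_b$. The function $\mathcal F(e^{-i\omega d_lS}\Psi_0)$ is the product of a Schwartz function, with uniform bounds, and
\[
\sum\chi(\nu/B^3)e^{i\nu(\omega Y_1/\lambda-\omega d_l)}.
\]
By Poisson summation, it is negligible with all its derivatives unless $|Y|\le B$ and $Y_1$ is within $2B^{-2}$ of $\omega d_l+2\pi\Z$. By \eqref{read}, $G_l^\sharp$ equals the constant $G_l(l\cdot b)$ near that set.

Define $\Psi_{i+1}=e^{i\vartheta}\mathcal F(e^{i\omega v_i}\Psi_i)$, with each $G_l^\sharp$ replaced by this constant. Since $\mathcal F^4=1$, the block of $l$ multiplies $\Psi_0$ by $e^{i\omega(8T_0+G_l(l\cdot b))}$. By \eqref{res}, $|\Psi_M-\Psi_0|\lessapprox\lambda^{-1}$. Up to a unimodular constant, each $\Psi_i$ is a power of $\mathcal F$ applied to $\Psi_0$ or to $e^{-i\omega d_lS}\Psi_0$. Hence
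\[
|Y^\gamma\partial^{\gamma'}\Psi_i|\lesssim B^{3+3|\gamma|+3|\gamma'|},
\]
and $\tilde\Psi_i=\chi(|Y|/B^4)\Psi_i$ differs negligibly from $\Psi_i$. It follows from \eqref{lap} that
\[
\psi_b(y)=\sum_{i=0}^{M-1}\tilde\Psi_i((y-p_i)/w)
\]
satisfies the second condition in \eqref{fix}. It also satisfies the first, because $\omega h\sim B^{10}$ and $v_i$ is locally constant wherever $\Psi_i$ is not negligible. Let $E_b$ be the quasimode given by Lemma \ref{qm}.

\step{Step 5: Proof of $(*)$.}
Let $\hat G_0\in C_0^\infty(\R^n)$ equal $1$ near the segment $[1,2]\theta(p_0)$ and vanish near the segments $[1,2]\theta(p_i)$, $0<i<M$. Put $G=\chi(|x|)\lambda^nG_0(\lambda x)$ on $\cD$. Up to a negligible error,
\begin{equation}\label{foc}
\langle E_b,G\rangle=\Big(\frac{\omega_b}{2\pi}\Big)^{m/2}\int\Psi_0\Big(\frac{y-p_0}w\Big)\frac{dy}{(1-|y|^2)^{1/4}}\gtrapprox\lambda^{m/2}.
\end{equation}
We conjugate by $(\det g)^{1/4}$ and keep the same names. Given $\epsilon$, take $q$ large. Since each $B_q$ may be taken as large as we please, all the factors hidden in $\lessapprox$ are then at most $\lambda^\epsilon$.

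Let $F_b=1_{(\omega_b-1,\omega_b+1)}(\sqrt L)E_b$. These functions have disjoint spectral supports, and
\[
\|F_b\|_2+\|(L-\omega_b^2)F_b\|_2\le\lambda^\epsilon,\qquad\|F_b-E_b\|_2\le\lambda^{\epsilon-1}.
\]
Hence $f=\sum F_b$ satisfies $\|f\|_2\le\lambda^{1/2+\epsilon}$. By orthogonality, and since $\sigma\le2$,
\[
\Big\|e^{itL^\alpha}f-\sum_be^{it\omega_b^\sigma}E_b\Big\|_2\lesssim|t|\lambda^{1/2+\epsilon}+\lambda^\epsilon .
\]
Let $0\le t\le t_\lambda=\lambda^{-5\epsilon}$ and $t\in\frac{2\pi}\tau\Z+[0,\lambda^{-\sigma}/8]$. Then $\cos(t\omega_b^\sigma)\ge1/2$ for every $b$. By \eqref{foc} and $\|G\|_2\lesssim\lambda^{n/2}$,
\[
|\langle e^{itL^\alpha}f,G\rangle|\gtrsim\lambda^{\frac{n+1}2-2\epsilon}.
\]
H\"older's inequality now gives $\|e^{itL^\alpha}f\|_{N+1}\gtrsim\lambda^{\frac n2-\frac n{N+1}-3\epsilon}\|f\|_2$. These times form a set of measure $\gtrsim t_\lambda\tau\lambda^{-\sigma}\ge\lambda^{-1-6\epsilon}$. After normalizing $f$, we obtain
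\[
\int_0^{t_\lambda}\|e^{itL^\alpha}f\|_{N+1}^{N+1}\,dt\ge\lambda^{\frac{n(N-1)}2-1-C\epsilon}.
\]
This is $(*)$ with the exponent $\frac n2-\frac1{N-1}$, and Theorem \ref{B} is proved.\qed

\end{document}
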